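\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Cc}{\mathcal{C}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\begin{document}

\title{Scrambling time for random quantum circuits on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random quantum circuit applies Haar-distributed gates to the edges of a graph at unit rate. On every connected graph with $n$ vertices and diameter $D$, whatever its degrees, all out-of-time-ordered correlators saturate by time $D\exp(O(\sqrt{\log n}))$. Conversely, there are trees of bounded degree on which they need time $D\exp(\Omega(\sqrt{\log n}))$. This determines how far the scrambling time can exceed the diameter, a problem left open by Harrow, Kong, Liu, Mehraban, and Shor, and it disproves the power law they predicted for trees of large degree.
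\end{abstract}

\maketitle

\section{Introduction}

A \emph{random quantum circuit} on a finite graph has a $q$-dimensional quantum system at each vertex and a rate-one Poisson clock on each edge. When a clock rings, an independent Haar-distributed unitary is applied to the two endpoints. An operator that starts at one vertex gradually spreads over the graph, and its arrival at another vertex is detected by the \emph{out-of-time-ordered correlator} (OTOC). We call the time at which all of these correlators have become large the \emph{scrambling time}. On Euclidean lattices, operators spread at a constant speed \cite{NVH}, so it is natural to guess that the scrambling time of a bounded-degree graph is proportional to its diameter. We show that this guess is false, and that on every graph it fails by at most a subpolynomial factor, whose exponent we determine up to a constant.

The problem was taken up by Harrow, Kong, Liu, Mehraban, and Shor \cite{HKLMS}, who use circuits on trees as a model of scrambling near a black hole. They prove that the OTOC time is of the order of the diameter when all degrees are at most $q^2$. For larger degrees they expect this to fail. On the basis of a heuristic argument, they give the value
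\begin{align}\label{eq:prediction}
  n^{1-\log q^2/\log z}
\end{align}
for the $z$-ary tree with $n$ vertices when $z\gg q^2$ \cite[Table~I]{HKLMS}. To our knowledge, no bounded-degree counterexample has been proven, and no known upper bound excluded a power of $n$ on such trees.

Several neighboring problems have been studied. Bentsen, Gu, and Lucas \cite{BGL} analyze circuits on general graphs, mainly in the limit $q\to\infty$, where operators spread like an infection without recovery. The time needed to generate entanglement is governed by edge expansion \cite{HKLMS,SV}, and on bounded-degree trees it is at least linear in $n$. The Markov chain behind the OTOC is known in probability as the coalescing and branching exclusion process \cite{HMT}. It is dual to the biased voter model, whose absorption time has been bounded in terms of the size or the edge expansion of the graph \cite{DGRS}. Bounds of that kind are polynomial on trees. On the infinite $(z+1)$-regular tree, the biased voter model dies out locally when its bias is less than $(z+1)/(2\sqrt z)$; see \cite[Proposition~1.1]{LTV}. Finally, the scale $\exp(\Theta(\sqrt{\log n}))$ is known to occur for the cover time of the low-density frog model on trees \cite{Hermon,HJJ}.

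\subsection*{Result}

Let $G=(V,E)$ be a connected simple graph with $n\geq2$ vertices and diameter $D$. Let $U_t$ be the product of the gates applied up to time $t$. For $x,y\in V$, the OTOC is
\begin{align*}
  \Cc_t(x,y)=\frac{1}{2q^n}\,\E\Tr\Bigl([U_t^\dagger O_xU_t,O_y]^\dagger\,[U_t^\dagger O_xU_t,O_y]\Bigr),
\end{align*}
where $O_x$ and $O_y$ are independent, uniformly chosen, nonidentity generalized Pauli operators at $x$ and $y$. As $t\to\infty$, it converges to $\Cc_\infty=(1-q^{-2n})^{-1}$. We define the scrambling time as
\begin{align*}
  \tau(G)=\inf\bigl\{t\colon \Cc_t(x,y)\geq 1/2\text{ for all }x,y\bigr\}.
\end{align*}
Our estimates apply equally to any other threshold in $(0,1)$.

Let $\TT_z^h$ be the full $z$-ary tree of height $h$. To obtain examples with larger diameter, take a path $u_1,\ldots,u_L$. Attach $z$ copies of $\TT_z^{h-1}$ to $u_L$ and $z-1$ copies to every other $u_i$, each by an edge to its root. Call this tree $\TT_z^{h,L}$ and root it at $u_1$. Its degrees are at most $z+1$, its diameter is $2h+L-1$, and $\TT_z^{h,1}=\TT_z^h$.

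\begin{thm}\label{thm:main}
Let $q\geq2$.
\begin{enumerate}[(a)]
\item There is an absolute constant $C$ such that for every connected graph $G$, all vertices $x,y$, and all $t\geq0$,
\begin{align*}
  \bigl|\Cc_t(x,y)-\Cc_\infty\bigr|\leq 4\exp\biggl(-\frac{t}{De^{C\sqrt{\log n}}}\biggr).
\end{align*}
In particular, $\tau(G)\leq 3De^{C\sqrt{\log n}}$.
\item Let $z\geq4q^4$. There are constants $c>0$ and $h_0$, depending on $q$ and $z$, such that if $G=\TT_z^{h,L}$ with $h\geq h_0$ and $1\leq L\leq z^h$, then
\begin{align*}
  \tau(G)\geq De^{c\sqrt{\log n}}.
\end{align*}
\end{enumerate}
\end{thm}

For fixed $z\geq4q^4$, the two parts give
\begin{align*}
  \tau(\TT_z^h)=\exp\bigl(\Theta(\sqrt{\log n})\bigr).
\end{align*}
This exceeds every power of the diameter and is smaller than every power of $n$, so \eqref{eq:prediction} is false. Part~(a) assumes nothing about the degrees, and part~(b) shows it to be optimal up to the value of $C$ for diameters ranging from order $\log n$ to order $\sqrt n$. Along the way we obtain the same upper bound for the absorption time of the biased voter model with bias at least $4$, and for the mixing time of its dual (Theorem~\ref{thm:upper} and Corollary~\ref{cor:mixing}).

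We do not locate the degree at which linear scaling first breaks down. By \cite{HKLMS} and part~(b), it lies between $q^2+1$ and $4q^4+1$.

\begin{question}
Is there an absolute constant $c>0$ such that $\tau(G)=O_q(D)$ for all graphs with maximum degree at most $cq^4$?
\end{question}

\subsection*{Description of proof}

By duality, the OTOC is a multiple of the probability that the biased voter model started from $y$ has infected $x$. In Section~\ref{sec:upper} we show that this infection quickly either dies or fills the graph. Put $K=e^{\sqrt{\log n}}$. We can afford any fixed power of $K$ in the running time.

The first difficulty is that infected vertices heal. We deal with it by finding \emph{cores}, sets that keep the infection alive for a very long time even if everything outside them stays healthy. A \emph{seed} is a vertex from which the infection has a reasonable chance of filling a core around that same vertex. We prove that every set of small conductance contains a seed, which forces random walk to reach the seeds quickly.

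A supermartingale then shows that infection passes between seeds at a rate comparable, up to powers of $K$, to the flow of random walks between them. This reduces the problem to bounding the diameter of a random graph on the seeds with independent edges. In that graph, tripling the radius of a typical ball multiplies its size by $K$, until the ball carries a substantial part of the relevant harmonic measure. There is room for only $\sqrt{\log n}$ such steps, and $3^{\sqrt{\log n}}$ is a power of $K$. This part resembles the superclustering method for graph spanners \cite{EP}. Similar recursions occur in long-range first-passage percolation \cite{CD}.

Section~\ref{sec:lower} contains the lower bound. On a tree of large degree, the operator drifts toward the leaves, and a subtree sends little back to its parent until its bottom levels have filled up. We show that adding $O(j)$ levels postpones this from time of order $2^j$ to twice that time. The doubling argument is adapted from the one Hoffman, Johnson, and Junge gave for the frog model \cite[Section~4]{HJJ}.

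\section{Preliminaries}

\subsection*{Notation}

For disjoint $A,B\subseteq V$, let $e(A,B)$ be the number of edges between them. Put $|\partial A|=e(A,V\setminus A)$ and $\vol(A)=\sum_{v\in A}\deg(v)$. We write $(X_t)$ for the random walk that crosses each incident edge at rate one, and $\P_v$ for its law from $v$. Logarithms are natural. Throughout,
\begin{align*}
  \lambda=q^2\qquad\text{and}\qquad p=1-1/\lambda,
\end{align*}
though the processes below make sense for any real $\lambda>1$.

\subsection{The Pauli chain and the biased voter model}

Expand $U_t^\dagger O_xU_t$ in the Pauli basis. The mean squared coefficients form a probability distribution, and the support of a Pauli string with this distribution evolves as a Markov chain started from $\{x\}$ \cite{HL}. A gate on an edge disjoint from the support does nothing. After a gate on any other edge, the support contains both endpoints with probability $(\lambda-1)/(\lambda+1)$, and each endpoint alone with probability $1/(\lambda+1)$. Moreover, $\Cc_t(x,y)$ equals $p^{-1}$ times the probability that $y$ is in the support at time $t$ \cite[Section~III]{HKLMS}. These are the only facts about quantum circuits that we use.

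Let $(\eta_t^A)$ be this chain, started from $A$ and sped up by the factor $\lambda+1$. We call it the \emph{Pauli chain} and view it as a set of particles. Along each incident edge, a particle jumps at rate $1$ and sends out a copy of itself at rate $\lambda-1$. Particles at the same vertex merge.

The \emph{biased voter model} $(\xi_t^A)$ is a set of infected vertices, initially $A$. For each ordered pair $(u,v)$ of neighbors, draw \emph{copying arrows} from $u$ to $v$ at rate $1$ and \emph{infecting arrows} at rate $\lambda-1$. At a copying arrow, $v$ takes the state of $u$. At an infecting arrow, $v$ becomes infected if $u$ is infected. Thus each boundary edge infects at rate $\lambda$ and heals at rate $1$, and the construction is monotone in $A$. Following the arrows backward in time produces the Pauli chain. This is the usual duality (see \cite[Section~2]{LTV}). For each fixed $t$, it gives a coupling in which $y\in\eta_t^A$ if and only if $\xi_t^y\cap A\neq\emptyset$, for all $y$ and $A$ at once. Hence
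\begin{align}\label{eq:otoc}
  \Cc_t(x,y)=p^{-1}\P\bigl[y\in\eta^x_{t/(\lambda+1)}\bigr]=p^{-1}\P\bigl[x\in\xi^y_{t/(\lambda+1)}\bigr].
\end{align}

\subsection{Confined processes}

The process \emph{confined to} $Q\subseteq V$ uses the same arrows but keeps every vertex outside $Q$ healthy. Let $\zeta^{Q,A}_{s,t}$ be its state at time $t$ when started from $A\cap Q$ at time $s$. We omit $A$ when $A=Q$, and we omit $s$ when $s=0$. By monotonicity,
\begin{align*}
  \zeta^{Q,A}_t\subseteq\xi^A_t\qquad\text{and}\qquad \zeta^{Q,A}_t\subseteq\zeta^Q_{s,t}\quad\text{for }0\leq s\leq t.
\end{align*}
Put $\rho^Q_t(y)=\P[y\in\zeta_t^Q]$. The next lemma is a case of the self-duality of Sudbury and Lloyd \cite{SL}; see also \cite{Swart}.

\begin{lemma}\label{lem:selfdual}
For $A,B\subseteq Q$, we have $\E\lambda^{-|\zeta_t^{Q,A}\cap B|}=\E\lambda^{-|A\cap\zeta_t^{Q,B}|}$. In particular, $\lambda^{-|\xi_t|}$ is a martingale, and
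\begin{align}
  \P[y\in\xi_t^x]&=\P[x\in\xi_t^y],\label{eq:symmetry}\\
  p\,\rho_t^Q(y)&=1-\E\lambda^{-|\zeta_t^{Q,y}|}.\label{eq:density}
\end{align}
\end{lemma}

\begin{proof}
Apply the generator to $\lambda^{-|A\cap B|}$ in the variable $A$. The result is $(\lambda-1)\lambda^{-|A\cap B|}$ times
\begin{align*}
  e(A\cap B,V\setminus A)-e(A,B\setminus A)=e\bigl(A\cap B,V\setminus(A\cup B)\bigr)-e(A\setminus B,B\setminus A).
\end{align*}
This is symmetric in $A$ and $B$, and the identity follows by exponentiating the generator. For the consequences, take each of $A$ and $B$ to be a single vertex or all of $Q$; for the martingale, take $B=Q=V$ and $A$ arbitrary.
\end{proof}

\section{Nearly linear scrambling on every graph}\label{sec:upper}

We prove the upper bound in the following stronger form.

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ such that for every real $\lambda\geq4$, every connected graph, and every $A\subseteq V$,
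\begin{align*}
  \P\Bigl[\xi^A_{t/(\lambda+1)}\notin\{\emptyset,V\}\Bigr]\leq\exp\biggl(1-\frac{t}{De^{C\sqrt{\log n}}}\biggr).
\end{align*}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since $\lambda^{-|\xi_t|}$ is a martingale, $\xi^y$ is absorbed at $V$ with probability $p/(1-\lambda^{-n})=p\,\Cc_\infty$. By \eqref{eq:otoc}, the difference $|\Cc_t(x,y)-\Cc_\infty|$ is at most $p^{-1}\leq4/3$ times the probability in Theorem~\ref{thm:upper}.
\end{proof}

\begin{cor}\label{cor:mixing}
For $\lambda\geq4$, the chain $(\eta_{t/(\lambda+1)})$ on nonempty sets has total variation mixing time at most $D\exp(O(\sqrt{\log n}))$.
\end{cor}

\begin{proof}
If $\xi_t^y\in\{\emptyset,V\}$ for every $y$, then in the duality coupling $\eta_t^A$ is the same for all nonempty $A$. A union bound over $y$ costs a factor $O(\log n)$ in time.
\end{proof}

It will suffice to treat $\lambda=4$ and $n$ larger than an absolute constant. We assume both for the rest of this section, except in Step~4 below. Set
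\begin{align*}
  K=e^{\sqrt{\log n}},\qquad b=\frac{1}{\sqrt{\log n}},\qquad\varphi=K^{-9},\qquad W=K^{20},
\end{align*}
so that $n^b=K$ and $K^b=e$. We call a quantity \emph{negligible} if it is at most $e^{-cK}$ for an absolute constant $c>0$. Since $K$ grows faster than any power of $\log n$, multiplying a negligible quantity by a fixed power of $n$ leaves it negligible. For nonempty $A\subseteq V$, let
\begin{align*}
  \Phi(A)=\frac{|\partial A|}{\vol(A)}+\varphi.
\end{align*}

\begin{define}
A \emph{core} is a nonempty set $Q$ such that $\Phi(Q)\leq50K^{-7}$ and
\begin{align}\label{eq:core}
  \Phi(Q)|Q|^b\leq\Phi(B)|B|^b\qquad\text{for all nonempty }B\subseteq Q.
\end{align}
A vertex $y$ is \emph{secured} by time $t$ if for some $s\leq t$, the set $\xi_s$ contains an entire core that contains $y$. A vertex $y$ is a \emph{seed} if $\xi^y$ secures $y$ by time $2W$ with probability at least $K^{-5}$. We write $S$ for the set of seeds. Finally, a set $A$ \emph{holds} a core $Q$ if
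\begin{align*}
  \P\bigl[\zeta_W^{Q,A}\neq\zeta_W^Q\bigr]\leq e^{-K/10}.
\end{align*}
\end{define}

If $A$ holds $Q$, the same bound is valid at all times after $W$, because the two processes stay together once they agree.

Theorem~\ref{thm:upper} rests on three propositions. The first says that cores last and that seeds are plentiful.

\begin{prop}\label{prop:cores}\leavevmode
\begin{enumerate}[(a)]
\item Let $Q$ be a core and let $y\in Q$. Then $\rho_t^Q(y)\geq1/3$ for $0\leq t\leq2n^3$, and $\rho_W^Q(y)-\rho_t^Q(y)\leq e^{-K/5}/n$ for $W\leq t\leq2n^3$.
\item Every nonempty set $A$ with $|\partial A|\leq\varphi\vol(A)$ contains a seed.
\end{enumerate}
\end{prop}

Taking $A=V$ shows that $S\neq\emptyset$. Let $T$ be the time at which the walk $X$ first hits $S$, and let $N$ be the number of jumps it makes up to then. Part~(b) and Lemma~\ref{lem:cheeger} give $\P_v[N>\ell]\leq n(1-\varphi^2/2)^\ell$. The walk always jumps at rate at least one, so $\P_v[N\leq W/2,\,T>W]\leq e^{-\Omega(W)}$. Consequently, uniformly in $v$,
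\begin{align}\label{eq:exit}
  \E_v\bigl[(N+1)\1\{N>W/2\text{ or }T>W\}\bigr]\quad\text{is negligible.}
\end{align}
Let $\mu_x$ be the law of $X_T$ under $\P_x$. For $F,J\subseteq S$, define
\begin{align*}
  k(F,J)=\sum_{(x,x')}\mu_x(F)\,\mu_{x'}(J),
\end{align*}
summing over ordered pairs of neighbors in $G$. This function is symmetric, and it is additive in each argument. The second proposition says that it controls the transmission between seeds.

\begin{prop}\label{prop:transmit}\leavevmode
\begin{enumerate}[(a)]
\item If $A\neq\emptyset$, then $\xi^A$ secures some seed by time $5W$ with probability at least $K^{-5}/2$.
\item Let $F,J\subseteq S$ be disjoint, and suppose that each vertex of $F$ lies in a core held by $A$. Then $\xi^A$ secures some vertex of $J$ by time $5W$ with probability at least $K^{-26}\min(1,k(F,J))$ minus a negligible error.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:diameter}
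Let $\Gamma$ be the random graph on $S$ in which each pair $y\neq y'$ is joined independently with probability $1-e^{-K^5k(y,y')}$. Outside an event of negligible probability, $\Gamma$ is connected and has diameter at most $DK^2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Run $\xi$ from a nonempty set. When a seed $y$ is first secured, record a core $Q_y\ni y$ that is fully infected at that moment.

\emph{Step 1: secured seeds stay in held cores.} Let $d(A,Q)=\P[\zeta_W^{Q,A}\neq\zeta_W^Q]$, which is decreasing in $A$. For a core $Q$ and $s\leq n^3$, Proposition~\ref{prop:cores}(a) gives
\begin{align*}
  \E\,d(\zeta_s^Q,Q)=\P\bigl[\zeta^Q_{0,s+W}\neq\zeta^Q_{s,s+W}\bigr]\leq\sum_{v\in Q}\bigl(\rho_W^Q(v)-\rho^Q_{s+W}(v)\bigr)\leq e^{-K/5}.
\end{align*}
Apply Markov's inequality, together with the strong Markov property at the time $y$ is secured. For each fixed $t\leq n^3$, we get
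\begin{align}\label{eq:held}
  \P[y\text{ is secured by time }t\text{ and }\xi_t\text{ does not hold }Q_y]\leq e^{-K/10}.
\end{align}

\emph{Step 2: all seeds are secured.} Let $r=\lfloor DK^2\rfloor$ and $t_i=5W(1+i\lceil K^{31}\rceil)$, so that $t_r\leq n^3$. Let $Z_i$ be the set of seeds secured by time $t_i$, and let $\mathcal E=\{Z_0\neq\emptyset\}$. By Proposition~\ref{prop:transmit}(a), we have $\P[\mathcal E]\geq K^{-5}/2$.

Fix $J\subseteq S$ and $i<r$, and divide $[t_i,t_{i+1}]$ into intervals of length $5W$. By \eqref{eq:held}, outside a negligible event, the state at the start of each interval holds $Q_y$ for all $y\in Z_i$. Apply Proposition~\ref{prop:transmit}(b) with $F=Z_i$ to these intervals in turn. Since $e^{-K^5\min(1,k)}\leq e^{-K^5k}+e^{-K^5}$, we obtain
\begin{align}\label{eq:round}
  \P[\mathcal E,\ Z_{i+1}\cap J=\emptyset]\leq\E\Bigl[\1\{\mathcal E,\ Z_i\cap J=\emptyset\}\,e^{-K^5k(Z_i,J)}\Bigr]+\epsilon,
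\end{align}
where $\epsilon$ is negligible and does not depend on $i$ or $J$.

Now fix a seed $y$ and build sets $J_0=\{y\}\subseteq J_1\subseteq\cdots$, independently of $\xi$. To form $J_{\ell+1}$, add each seed $y'\notin J_\ell$ independently with probability $1-e^{-K^5k(y',J_\ell)}$. Averaging \eqref{eq:round} over $J=J_\ell$ gives
\begin{align*}
  \P[\mathcal E,\ Z_{i+1}\cap J_\ell=\emptyset]\leq\P[\mathcal E,\ Z_i\cap J_{\ell+1}=\emptyset]+\epsilon.
\end{align*}
After $r$ iterations, we have $\P[\mathcal E,\ y\notin Z_r]\leq\P[J_r\neq S]+r\epsilon$. Breadth-first exploration shows that $J_r$ stochastically contains the ball of radius $r$ around $y$ in $\Gamma$. By Proposition~\ref{prop:diameter} and a union bound over $y$, the probability $\P[\mathcal E,\ Z_r\neq S]$ is negligible. Using \eqref{eq:held} once more, with probability at least $K^{-5}/3$ every seed lies in a core held by $\xi_{t_r}$.

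\emph{Step 3: the graph fills.} Restart the clock from a set $A$ that holds a core $Q_y\ni y$ for every seed $y$. Let $t=2W\lceil K\rceil$ and fix $x\in V$. We claim that $\P[x\notin\xi_t^A]$ is negligible.

Trace the copying arrows backward from $(x,t)$. This yields a copy of the walk $X$, and if it passes through a point $(v,s)$ with $v\in\xi_s^A$, then $x\in\xi_t^A$. Split $[0,t]$ into $\lceil K\rceil$ intervals of length $2W$ and reveal the arrows in reverse time. If the walk meets $S$ in the later half of an interval, let $(y,s)$ be the first such point revealed. Call the interval \emph{successful} if this point exists and $y\in\zeta^{Q_y}_{s-W,s}$. Success is determined by the time the whole interval has been revealed. By \eqref{eq:exit}, Proposition~\ref{prop:cores}(a), and the strong Markov property of the reversed arrows, each interval is successful with probability at least $1/4$, given those revealed before it. Thus some interval is successful outside a negligible event.

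Given $(y,s)$, the arrows before time $s$ are unconditioned, and $s\geq W$. The conditional probability that $y$ lies in $\zeta^{Q_y}_{s-W,s}$ but not in its subset $\zeta_s^{Q_y,A}$ is therefore at most
\begin{align*}
  \rho_W^{Q_y}(y)-\rho_s^{Q_y}(y)+e^{-K/10},
\end{align*}
which is negligible. Since $\zeta_s^{Q_y,A}\subseteq\xi_s^A$, the claim follows. Summing over $x$ and combining with Step~2, we conclude that for every nonempty initial set,
\begin{align}\label{eq:fill}
  \P[\xi_{DK^{54}}=V]\geq K^{-6}.
\end{align}

\emph{Step 4: conclusion.} Let $\lambda\geq4$ be arbitrary. Across each boundary edge, the process $(\xi_{t/(\lambda+1)})$ infects at rate at least $4/5$ and heals at rate at most $1/5$. Under the basic coupling, it therefore contains the corresponding process with $\lambda=4$. Repeated use of \eqref{eq:fill} shows that from any state it is absorbed by time $5DK^{54}\lceil K^6\rceil\leq DK^{61}$ with probability at least $1-1/e$. The Markov property gives the theorem for large $n$. For bounded $n$, note that the size of the process has drift at least $3/5$ until absorption. The mean absorption time is then at most $5n/3$ from any state, and it suffices to increase $C$.
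\end{proof}

\subsection{Establishing Proposition~\ref{prop:cores}}

Call a nonempty set $Q$ \emph{tight} if $\Phi(B)\geq\Phi(Q)$ for all nonempty $B\subseteq Q$. Cores are tight. We first show that a subset of a tight set with much larger $\Phi$ has a fixed fraction of its boundary inside the tight set. This is reminiscent of boundary-linked expander decompositions \cite{GRST}, and it gives the confined process an upward drift.

\begin{lemma}\label{lem:drift}
Let $Q$ be tight, and let $\zeta$ be the process confined to $Q$, started from any subset. Let $\sigma$ be the first time that $\zeta$ is empty or satisfies $\Phi(\zeta)<5\Phi(Q)$. Then $\P[\sigma>W]\leq e^{-K}$. Moreover, the probability that $|\zeta|$ falls at least $\ell$ below its initial value by time $\sigma$ is at most $(5/8)^\ell$.
\end{lemma}

\begin{proof}
For nonempty $B\subseteq Q$, put $I=e(B,Q\setminus B)$ and $O=e(B,V\setminus Q)$. Tightness gives
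\begin{align*}
  |\partial(Q\setminus B)|+\varphi\vol(Q\setminus B)\geq\Phi(Q)\vol(Q\setminus B).
\end{align*}
Here $|\partial(Q\setminus B)|=|\partial Q|-O+I$, and $|\partial Q|+\varphi\vol(Q)=\Phi(Q)\vol(Q)$. Hence
\begin{align*}
  O+\varphi\vol(B)\leq I+\Phi(Q)\vol(B).
\end{align*}
If $\Phi(B)\geq5\Phi(Q)$, then also $I+O+\varphi\vol(B)\geq5\Phi(Q)\vol(B)$. Together these yield
\begin{align*}
  I\geq2\Phi(Q)\vol(B)\geq2\varphi|B|\qquad\text{and}\qquad O\leq\tfrac32I.
\end{align*}
From $B$, the size goes up at rate $4I$ and down at rate $I+O\leq\frac52I$. So $(5/8)^{|\zeta|}$ is a supermartingale until $\sigma$, which proves the second assertion.

Before $\sigma$, a visit to size $i$ has mean duration at most $1/(8\varphi i)$. With probability at least $\frac8{13}\cdot\frac38=\frac3{13}$, the size then goes up and does not return to $i$ before $\sigma$. It follows that
\begin{align*}
  \E\sigma\leq\sum_{i=1}^n\frac{13}{24\varphi i}\leq K^{10}
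\end{align*}
from every initial state. Markov's inequality and the Markov property now give $\P[\sigma>W]\leq2^{-\lfloor K^{10}/2\rfloor}\leq e^{-K}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cores}]
(a) We first check that $|Q|\geq K^3$. This is clear if $Q=V$. Otherwise $1\leq|\partial Q|\leq50K^{-7}\vol(Q)$. Since $G$ is simple, $\vol(Q)\leq|Q|^2+|\partial Q|$. Thus $|Q|^2\geq\vol(Q)/2\geq K^7/100\geq K^6$.

Let $m=\lfloor K\rfloor$. By \eqref{eq:core}, every nonempty $B\subseteq Q$ with $|B|\leq m$ satisfies
\begin{align}\label{eq:small}
  \Phi(B)\geq K^{2b}\Phi(Q)=e^2\Phi(Q)>5\Phi(Q).
\end{align}
Let $\zeta=\zeta^{Q,y}$, with $\sigma$ as in Lemma~\ref{lem:drift}. Then $\P[\zeta_\sigma\neq\emptyset]\geq3/8$, and on this event $|\zeta_\sigma|>m$.

To fall below $m/2$ afterward, the size must jump from $m$ to $m-1$ and then go below $m/2$ before returning to $m$. By \eqref{eq:small} and Lemma~\ref{lem:drift}, each such attempt succeeds with probability at most $(5/8)^{m/2-1}$. The expected number of jumps by time $2n^3$ is at most $4n^5$. So, outside an event of probability at most
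\begin{align*}
  \delta=e^{-K}+4n^5(5/8)^{m/2-1},
\end{align*}
we have $\sigma\leq W$, and either $\zeta_\sigma=\emptyset$ or $|\zeta_t|\geq m/2$ throughout $[\sigma,2n^3]$. By \eqref{eq:density}, in the stated ranges of $t$,
\begin{align*}
  \rho_t^Q(y)\geq\P[\zeta_t\neq\emptyset]\geq\tfrac38-\delta\qquad\text{and}\qquad\rho_W^Q(y)-\rho_t^Q(y)\leq\tfrac43\bigl(\delta+4^{-m/2}\bigr).
\end{align*}
Both claims follow, since $\frac12\log\frac85>\frac15$.

(b) Choose a nonempty $R\subseteq A$ minimizing $\Phi(R)|R|^{2b}$. Then $R$ is tight, and $\Phi(R)\leq\Phi(A)n^{2b}\leq2K^{-7}$. Fix $v\in R$. By Lemma~\ref{lem:drift}, with probability at least $1/3$ the process $\zeta^{R,v}$ reaches a nonempty set $B$ with $\Phi(B)<5\Phi(R)$ by time $W$.

For any such $B$, choose a nonempty $Q\subseteq B$ minimizing $\Phi(Q)|Q|^b$. The minimality of $R$ and of $Q$ gives
\begin{align*}
  \Phi(R)\biggl(\frac{|R|}{|Q|}\biggr)^{2b}\leq\Phi(Q)\leq5\Phi(R)\biggl(\frac{|R|}{|Q|}\biggr)^{b}.
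\end{align*}
Hence $(|R|/|Q|)^b\leq5$. It follows that $|Q|\geq|R|/K^2$ and $\Phi(Q)\leq25\Phi(R)\leq50K^{-7}$, so $Q$ is a core.

Thus $\xi^v$ secures on average at least $|R|/(3K^2)$ vertices of $R$ by time $W$. Some fixed $y\in R$ is therefore secured by then with probability at least $1/(3K^2)$. By part~(a) and the strong Markov property, $\P[y\in\xi_W^v]\geq1/(9K^2)$. By \eqref{eq:symmetry}, the same bound holds for $\P[v\in\xi_W^y]$. Restarting from $v$ at time $W$, we see that $\xi^y$ secures $y$ by time $2W$ with probability at least $1/(27K^4)\geq K^{-5}$. So $y$ is a seed.
\end{proof}

\subsection{Establishing Proposition~\ref{prop:transmit}}

Different routes from $F$ to $J$ can share arrows, so their successes are not independent. We handle this with a product supermartingale, in the spirit of Liggett's comparison between exclusion and independent walks \cite[Chapter~VIII]{Liggett}.

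Fix $J\subseteq S$ and let
\begin{align*}
  g_t(v)=p\,\P_v[T\leq t,\ X_T\in J].
\end{align*}
This function equals $p$ on $J$ and $0$ on $S\setminus J$. For $u\notin S$, it satisfies $g_0(u)=0$ and $\partial_tg_t(u)=\sum_{v\sim u}(g_t(v)-g_t(u))$. Let $\sigma_J$ be the first time that $\xi$ meets $J$. For $0\leq s\leq3W$, define
\begin{align*}
  M_s=\1\{s<\sigma_J\}\prod_{v\in\xi_s}\bigl(1-g_{3W-s}(v)\bigr)\qquad\text{and}\qquad R_s=\sum_{y\in\xi_s\cap S}\,\sum_{v\sim y}g_{3W-s}(v).
\end{align*}

\begin{lemma}\label{lem:supermartingale}
The process $M_s+\int_0^sM_{s'}R_{s'}\,ds'$ is a supermartingale.
\end{lemma}

\begin{proof}
Suppose that $s<\sigma_J$, and write $B=\xi_s$ and $g=g_{3W-s}$. Infecting $v$ multiplies $M$ by at most $1-g(v)$, and healing $u$ multiplies it by $1/(1-g(u))$. The drift of $M$, divided by $M$, is therefore at most
\begin{align*}
  \sum_{u\in B\setminus S}\,\sum_{v\sim u}\frac{g(v)-g(u)}{1-g(u)}+\sum_{u\in B}\,\sum_{v\sim u,\ v\notin B}\biggl(\frac{g(u)}{1-g(u)}-\lambda g(v)\biggr).
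\end{align*}
Since $g$ vanishes on $B\cap S$, adding $R_s$ extends the first sum to all $u\in B$. We then collect terms by edges. An edge $uv$ inside $B$ contributes
\begin{align*}
  \bigl(g(v)-g(u)\bigr)\biggl(\frac1{1-g(u)}-\frac1{1-g(v)}\biggr)\leq0.
\end{align*}
An edge with $u\in B$ and $v\notin B$ contributes $g(v)/(1-g(u))-\lambda g(v)$. This is also nonpositive, because $1-g(u)\geq1-p=1/\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transmit}]
Let $\pi=\P[\sigma_J\leq3W]$. Once a seed is infected, it is secured within a further time $2W$ with probability at least $K^{-5}$. So some vertex of $J$ is secured by time $5W$ with probability at least $K^{-5}\pi$. We may assume that $A\cap J=\emptyset$, since otherwise $\pi=1$. Note that $M_{3W}=\1\{\sigma_J>3W\}$. Lemma~\ref{lem:supermartingale} gives
\begin{align}\label{eq:pi}
  \E[1-M_s]\leq\pi\quad\text{for }s\leq3W,\qquad\text{and}\qquad\E\int_0^{3W}M_sR_s\,ds\leq\pi.
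\end{align}

For (a), take $J=S$ and any $x\in A$. Then $\pi\geq1-M_0\geq g_{3W}(x)\geq1/2$ by \eqref{eq:exit}.

For (b), put
\begin{align*}
  \kappa=\sum_{y\in F}\sum_{v\sim y}g_W(v)\qquad\text{and}\qquad R'_s=\frac1{\max(1,\kappa)}\sum_{y\in F\cap\xi_s}\,\sum_{v\sim y}g_W(v).
\end{align*}
Let $s\in[W,W+1]$. Each $y\in F$ lies in a core held by $A$, so $\P[y\in\xi_s]\geq1/3-e^{-K/10}\geq1/4$. Also $R'_s\leq\min(1,R_s)$. Therefore
\begin{align*}
  \tfrac14\min(1,\kappa)\leq\E R'_s\leq\E[M_sR_s]+\E[1-M_s].
\end{align*}
Integrating over $[W,W+1]$ and using \eqref{eq:pi} gives $\pi\geq\min(1,\kappa)/8$.

It remains to compare $\kappa$ with $k(F,J)$. Consider walks $(v_0,\ldots,v_\ell)$ from $F$ to $J$ whose interior vertices avoid $S$, and give each the weight $\prod_{0<i<\ell}\deg(v_i)^{-1}$. The product $\mu_x(F)\mu_{x'}(J)$ is the total weight of these walks, each counted once for every step it takes from $x$ to $x'$. To see this, cut the walk at that step and reverse the first piece. Summing over $(x,x')$ counts each walk $\ell$ times, and so
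\begin{align*}
  k(F,J)=\sum_{y\in F}\sum_{v\sim y}\E_v\bigl[(N+1)\1\{X_T\in J\}\bigr].
\end{align*}
By \eqref{eq:exit}, this is at most $(W/2+1)\kappa/p\leq W\kappa$ plus a negligible error. Since $K^{-5}/(8W)\geq K^{-26}$, part~(b) follows.
\end{proof}

\subsection{Establishing Proposition~\ref{prop:diameter}}

This part of the proof does not involve the infection. We use only that $x\mapsto\mu_x$ is harmonic off $S$, that $\mu_y$ is the point mass at $y$ for $y\in S$, and that
\begin{align}\label{eq:edge}
  k(B,B')\geq\mu_x(B)\,\mu_{x'}(B')\qquad\text{whenever }x\sim x'.
\end{align}
Set
\begin{align*}
  j_*=\lceil\sqrt{\log n}\rceil+1,\qquad\gamma=\frac1{2j_*},\qquad\alpha=\frac{\gamma}{2K}.
\end{align*}
Since $j_*+1\leq K$, we may assume that $\Gamma$ contains $j_*+1$ independent \emph{layers}, each with edge probabilities $1-e^{-K^4k(y,y')}$. Let $B_j(y,r)$ be the ball of radius $r$ around $y$ in the union of the first $j$ layers. Put $r_0=0$ and $r_{j+1}=3r_j+1$.

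Call a seed $y$ \emph{$j$-large} if $|B_j(y,r_j)|\geq K^j$. For $x\in V$, call $y$ \emph{$(j,x)$-heavy} if $\mu_x(B_j(y,2r_j))\geq\alpha$.

\begin{lemma}\label{lem:balls}
Outside an event of negligible probability, for all $0\leq j\leq j_*$ and all $x\in V$,
\begin{align}\label{eq:balls}
  \mu_x\{y\colon y\text{ is neither $j$-large nor $(j,x)$-heavy}\}\leq j\gamma.
\end{align}
\end{lemma}

\begin{proof}
Every seed is $0$-large. Condition on the first $j$ layers and assume \eqref{eq:balls} for this $j$. Let $\Lambda(x)$ be the set of seeds that are $j$-large but not $(j,x)$-heavy, and call $x$ \emph{diffuse} if $\mu_x(\Lambda(x))>\gamma$. If $x$ is not diffuse, then \eqref{eq:balls} gives
\begin{align}\label{eq:notdiffuse}
  \mu_x\{y\colon y\text{ is not $(j,x)$-heavy}\}\leq(j+1)\gamma.
\end{align}

We claim that the following holds outside a negligible event: whenever $x'\sim x''$ and $x'$ is diffuse, every $(j,x'')$-heavy seed is $(j+1)$-large. Fix such $x'$ and $x''$ and a $(j,x'')$-heavy seed $y$. Let $B=B_j(y,2r_j)$, and let $B^+$ consist of $B$ and its neighbors in layer $j+1$. Take a maximal set $Y\subseteq B^+\cap\Lambda(x')$ whose points are at mutual distance greater than $2r_j$ in the first $j$ layers. The balls $B_j(y',r_j)$ for $y'\in Y$ are disjoint, have at least $K^j$ vertices each, and lie in $B_{j+1}(y,r_{j+1})$. So $y$ is $(j+1)$-large if $|Y|\geq K$.

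Otherwise, by maximality, there is a set $Y\subseteq\Lambda(x')$ with $|Y|<K$ such that $B^+$ misses
\begin{align*}
  \Lambda_Y=\Lambda(x')\setminus\bigcup_{y'\in Y}B_j(y',2r_j).
\end{align*}
No point of $Y$ is $(j,x')$-heavy, so $\mu_{x'}(\Lambda_Y)\geq\gamma-K\alpha=\gamma/2$. For fixed $Y$, inequality \eqref{eq:edge} shows that $B^+$ misses $\Lambda_Y$ with probability at most $e^{-K^4\alpha\gamma/2}\leq e^{-K^2}$. There are at most $n^3(n+1)^K$ choices of $(x',x'',y,Y)$, and the claim follows by a union bound.

We now deduce \eqref{eq:balls} for $j+1$. If $x$ is not diffuse, it follows from \eqref{eq:notdiffuse}, since a $(j,x)$-heavy seed is $(j+1,x)$-heavy. If $x$ is diffuse, run the walk from $x$ until it first reaches a vertex $x''$ that is not diffuse. Seeds are never diffuse, so this happens no later than time $T$, and hence $\mu_x=\E_x\mu_{x''}$. The vertex visited just before $x''$ is diffuse. By the claim and \eqref{eq:notdiffuse}, the seeds that are not $(j+1)$-large have $\mu_{x''}$-measure at most $(j+1)\gamma$. Averaging over $x''$ completes the induction.
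\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diameter}]
No seed is $j_*$-large, because $K^{j_*}>n$. On the event in Lemma~\ref{lem:balls}, each $x\in V$ therefore has a ball $B_x$ of radius $2r_{j_*}$ in the first $j_*$ layers with $\mu_x(B_x)\geq\alpha$. If $x$ is a seed, then necessarily $x\in B_x$.

Reveal the last layer. For $x\sim x'$, inequality \eqref{eq:edge} shows that $B_x$ and $B_{x'}$ intersect or are joined by an edge, except with probability at most $e^{-K^4\alpha^2}\leq e^{-K}$. Suppose that this happens for every edge of $G$. Following a shortest path in $G$, we find that any two seeds are at distance at most
\begin{align*}
  (D+1)(4r_{j_*}+1)\leq4D\cdot3^{j_*}\leq36DK^{\log3}\leq DK^2
\end{align*}
in $\Gamma$.
\end{proof}

\section{Slow scrambling for large degree}\label{sec:lower}

We return to general $\lambda=q^2$ and prove the following version of Theorem~\ref{thm:main}(b).

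\begin{thm}\label{thm:lower}
Let $z\geq4q^4$. There are $c>0$ and $h_0$, depending on $q$ and $z$, with the following property. Let $G=\TT_z^{h,L}$ with $h\geq h_0$ and $1\leq L\leq z^h$, and let $x$ be a leaf below $u_L$. Then
\begin{align*}
  \Cc_t(x,u_1)\leq n^{-1/10}\qquad\text{for all }t\leq De^{c\sqrt{\log n}}.
\end{align*}
\end{thm}

Here we work directly with the Pauli chain on a finite rooted tree. Construct it from independent Poisson arrows, with jump arrows at rate $1$ and branching arrows at rate $\lambda-1$ on each directed edge. The particles are then the endpoints of paths that start in the initial set, take every jump arrow they meet, and may take branching arrows.

Let $\TT(v)$ consist of $v$ and its descendants. We say that it is \emph{full to depth $H$} if each of its vertices at distance less than $H$ from $v$ has exactly $z$ children. Suppose that $A\subseteq\TT(v)$ and that $u$ is the parent of $v$. Run the chain from $A$, deleting each particle that reaches $u$, and call each deletion an \emph{arrival} at $u$. Let $a_t(A,u)$ be the expected number of arrivals by time $t$.

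We use two facts about arrivals. First, each one uses an arrow from $v$ to $u$. So, whatever $A$ is,
\begin{align}\label{eq:flux}
  \text{the expected number of arrivals in an interval of length $s$ is at most $\lambda s$.}
\end{align}
Second, if $w$ is a proper ancestor of $u$, then
\begin{align}\label{eq:renewal}
  a_t(A,w)\leq\E\sum_sa_{t-s}(u,w)\leq a_t(A,u)\,a_t(u,w),
\end{align}
where the sum is over the arrival times $s\leq t$ at $u$. Indeed, the first visit to $u$ of a path from $A$ to $w$ is an arrival at $u$, and the rest of the path uses only later arrows.

Put $\theta=z^{-1/2}$ and $t_j=2^j\theta/\lambda$. The main estimate is the following.

\begin{prop}\label{prop:induction}
Let $z\geq4\lambda^2$. There are integers $0=H_0<H_1<\cdots$ with $H_j\leq C_0j^2$, where $C_0=C_0(\lambda,z)$, such that if $v$ has parent $u$ and $\TT(v)$ is full to depth $H_j$, then
\begin{align}\label{eq:induction}
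  a_{t_j}(v,u)\leq\theta.
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\lfloor h/2\rfloor$ and $j=\lfloor\sqrt{m/C_0}\rfloor$, so that $H_j\leq m$. Let $v_0=u_1,v_1,v_2,\ldots$ be the path from the root to $x$. The subtree $\TT(v_i)$ is full to depth $m$ for every $i\leq L-1+m$. Set $\ell=\lfloor(L-1+m)/m\rfloor$. Since $D=2h+L-1$, we have $\ell\geq D/(5h)$ for $h\geq5$.

For $0\leq i\leq\ell$, let $\sigma_i$ be the first time that $\eta^x$ occupies $v_{im}$. At that time all particles lie in $\TT(v_{im})$. Use \eqref{eq:flux} for the first edge toward the root, and \eqref{eq:renewal} and \eqref{eq:induction} for the next $m-1$ edges. For $1\leq i\leq\ell$, this gives
\begin{align*}
  \P[\sigma_{i-1}-\sigma_i\leq t_j]\leq\lambda t_j\theta^{m-1}=2^j\theta^m.
\end{align*}
If $\sigma_0\leq\ell t_j/2$, then at least half of these $\ell$ events occur. By Markov's inequality,
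\begin{align*}
  \P[\sigma_0\leq\ell t_j/2]\leq2^{j+1}\theta^m=z^{-h/4}e^{O(\sqrt h)}.
\end{align*}
We have $z^h\leq n\leq2z^{2h}$. For large $h$, the last bound is thus at most $\frac34n^{-1/10}$, while $\ell t_j/2\geq De^{c\sqrt{\log n}}$ for some $c>0$. The theorem follows from \eqref{eq:otoc}.
\end{proof}

\subsection{Establishing Proposition~\ref{prop:induction}}

Near the top of the tree we compare the chain with a branching random walk. Deeper down, we divide the arrivals according to whether they come in the first or second half of the time interval. The induction hypothesis bounds the number of early arrivals. There may be many late arrivals, but they have only half the time left, so the induction hypothesis bounds their effect.

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
The case $j=0$ follows from \eqref{eq:flux}. Define
\begin{align*}
  \beta=\frac{\lambda\sqrt z}{z+1-\lambda\sqrt z},
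\end{align*}
which lies in $(0,1)$ because $2\lambda\sqrt z\leq z$. Assume the statement for $j$, and write $t=t_j$. Let $m\geq1$ be the least integer with $2^j\beta^m\leq1-\beta$, and set $H_{j+1}=H_j+m$. Since $m=O(j+1)$, this recursion gives $H_j\leq C_0j^2$.

Suppose that $\TT(v)$ is full to depth $H_{j+1}$. Assign level $0$ to $u$, level $1$ to $v$, and so on down $\TT(v)$. Put $f_0=1$, and for $1\leq i\leq m+1$ let $f_i$ be the maximum of $a_{2t}(w,u)$ over vertices $w$ at level $i$.

A vertex at level $1\leq i\leq m$ has degree $z+1$. The first arrow out of it points to a uniformly chosen neighbor, and it leaves a particle behind with probability $1-1/\lambda$. The expected number of arrivals is subadditive in the initial set and increasing in time. Hence $f_i\leq(1-1/\lambda)f_i+(f_{i-1}+zf_{i+1})/(z+1)$, that is,
\begin{align}\label{eq:linear}
  (z+1)f_i\leq\lambda f_{i-1}+\lambda zf_{i+1}\qquad\text{for }1\leq i\leq m.
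\end{align}

Now take $w$ at level $m+1$, with parent $w'$, and decompose over the arrivals at $w'$ using \eqref{eq:renewal}. All subtrees rooted at levels $1,\ldots,m+1$ are full to depth $H_j$. So the expected number of arrivals at $w'$ during $[0,t]$ is at most $\theta$, and each contributes at most $f_m$. By \eqref{eq:flux}, the expected number during $(t,2t]$ is at most $\lambda t$. Each of these contributes at most $a_t(w',u)$, which is at most $\theta^m$ by \eqref{eq:renewal} and the induction hypothesis. Thus
\begin{align}\label{eq:boundary}
  f_{m+1}\leq\theta f_m+\lambda t\theta^m.
\end{align}

We carry this bound up the tree. If $f_{i+1}\leq\theta f_i+\epsilon$ for some $1\leq i\leq m$, then \eqref{eq:linear} gives
\begin{align*}
  f_i\leq\frac{\lambda f_{i-1}+\lambda z\epsilon}{z+1-\lambda\sqrt z}=\beta\theta f_{i-1}+\frac\beta\theta\,\epsilon.
\end{align*}
Since $\beta<1$, this step can be repeated. Starting from \eqref{eq:boundary} and applying it $m$ times, we reach
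\begin{align*}
  a_{t_{j+1}}(v,u)=f_1\leq\beta\theta+\lambda t\beta^m=\theta\bigl(\beta+2^j\beta^m\bigr)\leq\theta,
\end{align*}
which is \eqref{eq:induction} for $j+1$.
\end{proof}

\appendix

\section{An exit time estimate}

The following is a standard form of Cheeger's inequality. We include its proof to make clear that it needs no bound on the degrees.

\begin{lemma}\label{lem:cheeger}
Let $U\subseteq V$, and suppose that $|\partial A|\geq\varphi\vol(A)$ for all $A\subseteq U$. Let $N$ be the number of steps that simple random walk takes to leave $U$. Then $\P_v[N>\ell]\leq n(1-\varphi^2/2)^\ell$ for every vertex $v$ and integer $\ell\geq0$.
\end{lemma}

\begin{proof}
We may assume that $v\in U$. Let $f\geq0$ be supported on $U$, and write $\|f\|^2=\sum_u\deg(u)f(u)^2$. Apply the hypothesis to the level sets of $f^2$, and then apply the Cauchy--Schwarz inequality:
\begin{align*}
  \varphi\|f\|^2\leq\sum_{uw\in E}\bigl|f(u)^2-f(w)^2\bigr|\leq\sqrt2\,\|f\|\biggl(\sum_{uw\in E}\bigl(f(u)-f(w)\bigr)^2\biggr)^{1/2}.
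\end{align*}
The transition matrix $P_U$ of the walk killed outside $U$ is self-adjoint for the corresponding inner product, and the last sum equals $\langle f,(I-P_U)f\rangle$. By the Perron--Frobenius theorem, $\|P_U\|\leq1-\varphi^2/2$. Therefore
\begin{align*}
  \P_v[N>\ell]=P_U^\ell\1_U(v)\leq\|P_U^\ell\1_U\|\leq(1-\varphi^2/2)^\ell\sqrt{\vol(U)},
\end{align*}
and $\vol(U)\leq n^2$.
\end{proof}

\end{document}
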